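\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\it Proof.\ }}{\quad\rule{1ex}{1ex}\medskip}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}

\title{Openings and dimensions of subspaces\\ of a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a real or complex Banach space and $\Theta(Y,Z)$ the opening (or gap)
between two closed subspaces $Y,Z\subseteq X$. We determine what the condition
$\Theta(Y,Z)<1$ implies about the dimensions of $Y$ and $Z$, a problem which goes
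back to Krein, Krasnoselskii and Milman. Two infinite cardinals $\kappa\le\lambda$
are the dimensions of such a pair if and only if
$$
\lambda<\beth_\omega(\kappa)=\sup\{\kappa,\ 2^\kappa,\ 2^{2^\kappa},\dots\}.
$$
If $\beth_n(\kappa)<\lambda\le\beth_{n+1}(\kappa)$ and $n\ge2$, the infimum of the
possible openings lies between $\cos\frac{\pi}{2n-1}$ and $\cos\frac{\pi}{2n+4}$.
We also prove that $\Theta(Y,Z)<2-\sqrt2$ forces $\dim Y=\dim Z$, which improves
the classical constant $1/2$.
\end{abstract}

\section{Introduction}

If $X$ is a Banach space and $Y$, $Z$ are closed subspaces of $X$, consider the numbers
$$
\delta(Z,Y)=\sup\{\dist(z,Y): z\in Z,\ \|z\|\le1\}
$$
and
$$
\Theta(Y,Z)=\max\{\delta(Y,Z),\ \delta(Z,Y)\}.
$$
The second one is called the {\it opening}, or gap, between $Y$ and $Z$. It never
exceeds $1$, and in a Hilbert space it is the norm of the difference of the two
orthogonal projections. It is a basic tool in the perturbation theory of defect
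numbers and indices \cite{GK}, \cite{Kato}, and it gives rise to a distance between
Banach spaces \cite{Kad}, \cite{KO}. A detailed survey is \cite{O2}.

Let $\dim Y$ be the least cardinality of a set whose linear span is dense in $Y$.
In a Hilbert space, $\Theta(Y,Z)<1$ implies that $\dim Y=\dim Z$. In 1948,
M.~G.~Krein, M.~A.~Krasnoselskii and D.~P.~Milman \cite{KKM} extended this to all
Banach spaces when one of the dimensions is finite. For infinite dimensions they
needed the stronger hypothesis $\Theta(Y,Z)<1/2$. The range between $1/2$ and $1$ was
studied by M.~I.~Ostrovskii (\cite{O1}; see also section 6 of \cite{O2}). To the best
of our knowledge, it is to him that we owe the fact that a separable and a
nonseparable subspace can have opening at most $2\sqrt2-2$.

Thus $\Theta(Y,Z)<1$ does not force the dimensions to agree, and there remains the
problem of finding which pairs of dimensions it allows. We are not aware of any earlier
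bound for $\dim Z$ in terms of an infinite $\dim Y$ under this hypothesis alone. In this
paper we solve the problem. More precisely, for infinite cardinals $\kappa\le\lambda$, let
$$
\theta(\kappa,\lambda)=\inf\{\Theta(Y,Z): \dim Y=\kappa,\ \dim Z=\lambda\},
$$
where the ambient space $X$ is also allowed to vary. Write
$$
\beth_0(\kappa)=\kappa,\qquad \beth_{n+1}(\kappa)=2^{\beth_n(\kappa)},\qquad
\beth_\omega(\kappa)=\sup_n\beth_n(\kappa).
$$
Our main result is that
$$
\theta(\kappa,\lambda)<1\iff\lambda<\beth_\omega(\kappa).
$$
Everything is proved in ZFC, for real and for complex scalars.

The paper is organized as follows.

Section 2 fixes the notation and states the classical results which we use.

In section 3 we show that, if $\dim Y\le\kappa$ and $\dim Z>\beth_n(\kappa)$ with $n\ge2$, then
$\delta(Z,Y)\ge\cos\frac{\pi}{2n-1}$ (see Theorem \ref{lower}). In particular, a
subspace of dimension at least $\beth_\omega(\kappa)$ contains unit vectors whose
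distance to $Y$ is as close to $1$ as we wish.

In section 4 we produce pairs of subspaces with opening less than $1$ from suitable
coverings of a unit sphere (see Proposition \ref{chain}). In section 5 such coverings are
constructed for Hilbert spaces. The first of these sections builds on the work of
Ostrovskii, and the second on that of P.~Erd\H os, D.~Preiss and V.~R\"odl \cite{EP}, \cite{PR}.

Section 6 contains the classification (see Theorem \ref{main}). The two halves of the
proof match closely: if $\beth_n(\kappa)<\lambda\le\beth_{n+1}(\kappa)$ and $n\ge 2$, then
$$
\cos\frac{\pi}{2n-1}\ \le\ \theta(\kappa,\lambda)\ \le\ \cos\frac{\pi}{2n+4},
$$
so that $1-\theta(\kappa,\lambda)=\pi^2/(8n^2)+O(n^{-3})$.

In section 7 we return to the theorem of Krein, Krasnoselskii and Milman and prove that
$$
\Theta(Y,Z)<2-\sqrt2=0.5857\ldots\quad\Longrightarrow\quad\dim Y=\dim Z
$$
(see Theorem \ref{equal}). We do not determine the best constant in this implication.
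It lies between $2-\sqrt2$ and $2\sqrt2-2$.

\section{Preliminaries}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$, and $\kappa$ always denotes an
infinite cardinal. The letters $Y$, $Z$, $Z_1$ stand for closed subspaces of a Banach
space $X$. If $\dim Y\le\kappa$, then $Y$ has a dense subset of cardinality at most $\kappa$.

We shall often use the following consequence of the definition of $\delta$. If
$\delta(Z,Y)<r$, then for every $z\in Z$ there exists $y\in Y$ such that
$$
\|z-y\|\le r\|z\| .
$$
If $z\ne0$, then $y$ can be taken in any prescribed dense subset of $Y$.

The finite dimensional case is settled by the following result of \cite{KKM}
(see also \cite{Kato}, Chapter IV, \S 2).

\begin{theorem}\label{finite}
If $\dim Y$ is finite and $\dim Z>\dim Y$, then $\delta(Z,Y)=1$.
\end{theorem}

Its proof rests on Borsuk's antipodal theorem. For infinite dimensions we use instead
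the theorem of Erd\H os and Rado \cite{ER}. As usual, $\mu^+$ is the successor of the
cardinal $\mu$, regarded as a set of ordinals.

\begin{theorem}\label{ER}
Let $k\ge0$ and suppose that the subsets of $\beth_k(\kappa)^+$ with $k+1$ elements are
coloured with at most $\kappa$ colours. Then there is a set of cardinality $\kappa^+$
all of whose subsets with $k+1$ elements have the same colour.
\end{theorem}

Finally, the adjacency matrix of a path with $l$ vertices has largest eigenvalue
$2\cos\frac{\pi}{l+1}$. Hence, for all scalars $\zeta_1,\dots,\zeta_l$,
\begin{equation}\label{path}
\sum_{j=1}^{l-1}|\zeta_j|\,|\zeta_{j+1}|\le\cos\frac{\pi}{l+1}\ \sum_{j=1}^l|\zeta_j|^2 .
\end{equation}

\section{Almost orthogonal vectors, general bounds}

If $\delta(Z,Y)<r$, we can colour each unit vector of $Z$ by a vector of $Y$ which
approximates it, and vectors of the same colour are then at distance at most $2r$.
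We shall apply this to a combination with alternating signs and to its shift, which
are nearly opposite. Since the norm is arbitrary, the two end terms of their difference
require some care. One will be removed by passing to a quotient and the other by a
contractive projection. The projections come from the transfinite form of Mazur's
construction of basic sequences (see \cite{HMVZ}), whose proof we recall.

\begin{lemma}\label{mazur}
Let $\mu$ be an infinite cardinal and suppose that $\dim Z>2^\mu$. Then there are unit vectors
$z_\alpha\in Z$, $\alpha<\mu^+$, such that, with $E_\beta=\spn\{z_\alpha:\alpha\le\beta\}$,
\begin{equation}\label{mono}
\|u\|\le\|u+v\|\qquad\mbox{for } \beta<\mu^+,\ u\in E_\beta,\ v\in\spn\{z_\alpha:\alpha>\beta\}.
\end{equation}
\end{lemma}

\begin{proof}
We choose recursively the vectors $z_\beta$ together with subsets $F_\beta$ of the unit ball
of $Z^*$, with $|F_\beta|\le\mu$. Suppose that this has been done for $\beta<\gamma$, and put
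$F=\bigcup_{\beta<\gamma}F_\beta$. Since $|\K^F|\le2^\mu<|Z|$, the linear map
$z\mapsto(f(z))_{f\in F}$ is not injective. Let $z_\gamma$ be a unit vector in its kernel.
The space $E_\gamma$ has a dense subset of cardinality at most $\mu$, so we can choose
$F_\gamma$ in such a way that $\|u\|=\sup_{f\in F_\gamma}|f(u)|$ for every $u\in E_\gamma$.
This completes the recursion. In (\ref{mono}) every $f\in F_\beta$ vanishes at $v$, and the
inequality follows.
\end{proof}

\begin{theorem}\label{lower}
Let $n\ge2$. If $\dim Y\le\kappa$ and $\dim Z>\beth_n(\kappa)$, then
$$
\delta(Z,Y)\ge\cos\frac{\pi}{2n-1}.
$$
\end{theorem}

\begin{proof}
Put $k=n-1$, $\mu=\beth_k(\kappa)$ and $c=\cos\frac{\pi}{2k+1}$, and take $z_\alpha$ and
$E_\beta$ as in Lemma \ref{mazur}. Given $r>\delta(Z,Y)$, we must show that $r\ge c$.

For an increasing tuple $s=(\alpha_0,\dots,\alpha_k)$ in $\mu^+$ and $\zeta\in\mathbb R^k$, define
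$$
z_s(\zeta)=\sum_{i=1}^k\zeta_i\,z_{\alpha_i}\ ,\qquad
N_s(\zeta)=\dist\big(z_s(\zeta),E_{\alpha_0}\big).
$$
Every element of $z_s(\zeta)+E_{\alpha_0}$ has the form $x=u+\zeta_kz_{\alpha_k}$ with
$u\in E_{\alpha_{k-1}}$. By (\ref{mono}), $|\zeta_k|\le\|x\|+\|u\|\le2\|x\|$. Therefore
\begin{equation}\label{nondeg}
N_s(\zeta)\ge|\zeta_k|/2 .
\end{equation}

Only two vectors $\zeta$ will be needed. Let $\varphi=\frac{2k-1}{2k+1}\,\pi$ and
$$
\xi_i=\cos\big((i-\tfrac12)\varphi\big)\ ,\qquad \eta_i=\xi_i-\xi_{i+1}.
$$
Then $\xi_{k+1}=0$, $\eta_0=0$ and $|\eta_k|=|\xi_k|=\sin\varphi>0$. Moreover,
\begin{equation}\label{eigen}
\eta_i-\eta_{i-1}=(2-2\cos\varphi)\,\xi_i=4c^2\,\xi_i\ ,\qquad 1\le i\le k .
\end{equation}
Write $\xi=(\xi_1,\dots,\xi_k)$ and $\eta=(\eta_1,\dots,\eta_k)$.

Fix $\eps>0$ and a dense set $D\subseteq Y$ with $|D|\le\kappa$. For each tuple $s$ and each
$\zeta\in\{\xi,\eta\}$, let $m_s(\zeta)$ be the integer multiple of $\eps$ such that
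$$
m_s(\zeta)-\eps\le N_s(\zeta)<m_s(\zeta).
$$
Choose $u_s(\zeta)\in z_s(\zeta)+E_{\alpha_0}$ with $\|u_s(\zeta)\|<m_s(\zeta)$. This vector is
not zero, by (\ref{nondeg}), so there is $y_s(\zeta)\in D$ with
$$
\|u_s(\zeta)-y_s(\zeta)\|\le r\,m_s(\zeta).
$$
Give to $s$ the colour $\big(m_s(\xi),y_s(\xi),m_s(\eta),y_s(\eta)\big)$. There are at most
$\kappa$ colours. By Theorem \ref{ER} we can find $\alpha_0<\dots<\alpha_{k+1}$ such that the
three tuples
$$
s=(\alpha_0,\alpha_1,\dots,\alpha_k),\quad t=(\alpha_0,\alpha_2,\dots,\alpha_{k+1}),\quad
t'=(\alpha_1,\alpha_2,\dots,\alpha_{k+1})
$$
have the same colour. Put $a=m_s(\xi)$ and $b=m_s(\eta)$. Then
\begin{equation}\label{diam}
\|u_t(\xi)-u_s(\xi)\|\le2ra\qquad\mbox{and}\qquad\|u_s(\eta)-u_t(\eta)\|\le2rb .
\end{equation}

Modulo $E_{\alpha_1}$, the first difference equals
$\sum_{i=1}^k(\xi_i-\xi_{i+1})z_{\alpha_{i+1}}=z_{t'}(\eta)$. Hence
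$$
b-\eps\le N_{t'}(\eta)\le2ra .
$$
For the second difference, (\ref{eigen}) gives some $e\in E_{\alpha_0}$ such that
$$
u_s(\eta)-u_t(\eta)=\big(e+4c^2z_s(\xi)\big)-\eta_k\,z_{\alpha_{k+1}} .
$$
By (\ref{mono}), dropping the last term does not increase the norm. So, by (\ref{diam}),
$$
4c^2(a-\eps)\le4c^2N_s(\xi)\le2rb\le4r^2a+2r\eps .
$$
By (\ref{nondeg}), $a\ge\frac12\sin\varphi$, and we get
$$
c^2-r^2\le\frac{(2+r)\,\eps}{\sin\varphi}.
$$
Since $\eps$ is arbitrary, $r\ge c$.
\end{proof}

Letting $n\to\infty$ we obtain the counterpart of Theorem \ref{finite} for infinite dimensions.

\begin{corollary}\label{orth}
If $\dim Y\le\kappa$ and $\dim Z\ge\beth_\omega(\kappa)$, then $\delta(Z,Y)=1$.
\end{corollary}

The next two sections show that $\beth_\omega(\kappa)$ cannot be replaced by a smaller
cardinal, even if we only ask that $\Theta(Y,Z)=1$.

\section{Small sets and openings}

\begin{definition}\rm
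Let $0<r\le1$. A nonempty subset $S$ of the unit sphere of a Banach space is
{\it $r$-small} if
$$
\Big\|\sum_ja_jx_j\Big\|\le r\sum_j|a_j|+(1-r)\Big|\sum_ja_j\Big|
$$
for all finite families of vectors $x_j\in S$ and scalars $a_j\in\K$.
\end{definition}

An $r$-small set is also $r'$-small for $r\le r'\le1$. For real scalars the definition
just says that the diameter of $S$ is at most $2r$. The form given above lets us treat
complex scalars at the same time.

\begin{lemma}\label{centre}
Let $S\subseteq E$ be $r$-small and let $f\in E^*$, $\|f\|\le1$. Then there exists
$\gamma\in\K$ such that $|\gamma|\le1-r$ and $|f(x)-\gamma|\le r$ for every $x\in S$.
\end{lemma}

\begin{proof}
For finitely supported families $a=(a_x)_{x\in S}$, the formula
$$
\Big(ra,\ (1-r)\sum_xa_x\Big)\longmapsto\sum_xa_xf(x)
$$
defines a functional of norm at most $1$ on a subspace of $\ell_1(S)\oplus_1\K$. By the
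Hahn--Banach theorem, there are scalars $g_x$ and $h$ of modulus at most $1$ with
$f(x)=rg_x+(1-r)h$ for all $x\in S$. Take $\gamma=(1-r)h$.
\end{proof}

We now attach to each small set an infinite chain of vectors, each one close to a multiple of
the next, and we distribute them alternately between two subspaces. We attribute this device,
and the constant $2\sqrt2-2$ which it produces, to Ostrovskii \cite{O1}, \cite{O2}. We need it in
the following general form.

\begin{proposition}\label{chain}
Let $2\sqrt2-2\le r\le1$. Suppose that a Banach space $E$ has a family of at most $\kappa$
$r$-small sets whose union is dense in its unit sphere. Then there are a Banach space $X$ and
closed subspaces $Y,Z\subseteq X$ such that
\begin{enumerate}
\item $Y$ is isometric to $\ell_1(\kappa)$.
\item $Z$ is isometric to $E\oplus_1\ell_1(\kappa)$.
\item $\Theta(Y,Z)\le r$.
\end{enumerate}
\end{proposition}

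\begin{proof}
We may assume that $E\ne\{0\}$. List the sets as $S_i$, $i<\kappa$, with repetitions if
necessary. Put $t=r/2$. The hypothesis on $r$ means that
\begin{equation}\label{t}
1-t^2\le r .
\end{equation}
Let $V$ be the algebraic direct sum of $E$ and a vector space with basis $e_{i,n}$,
$i<\kappa$, $n\ge1$. Call a linear functional $F$ on $V$ {\it admissible} if, for all $i$ and $n$,
\begin{enumerate}
\item[(a)] $\|F|_E\|\le1$ and $|F(e_{i,n})|\le1$,
\item[(b)] $|F(x-te_{i,1})|\le r$ for $x\in S_i$,
\item[(c)] $|F(e_{i,n}-te_{i,n+1})|\le r$.
\end{enumerate}
Define the seminorm $\|v\|=\sup|F(v)|$, where $F$ runs over the admissible functionals. Let $X$
be the completion of the quotient of $V$ by the vectors of seminorm zero. Let $Y$ be the closed
span in $X$ of the $e_{i,n}$ with $n$ odd, and $Z$ the closed span of $E$ and the $e_{i,n}$ with
$n$ even. By (a),
\begin{equation}\label{l1}
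\Big\|x+\sum a_{i,n}e_{i,n}\Big\|\le\|x\|_E+\sum|a_{i,n}|\ ,\qquad x\in E .
\end{equation}
\begin{enumerate}
\item Given scalars $\omega_{i,n}$ of modulus $1$ for $n$ odd, put $F|_E=0$ and
$$
F(e_{i,n})=\omega_{i,n}\ ,\quad F(e_{i,n+1})=t\,\omega_{i,n}\qquad(n\mbox{ odd}).
$$
Conditions (a) and (b) are clear. The left side of (c) is $1-t^2$ for $n$ odd and at most $2t$
for $n$ even. So $F$ is admissible, by (\ref{t}). These functionals show that (\ref{l1}) is an
equality when $x=0$ and only odd values of $n$ occur.

\item Let $f\in E^*$ with $\|f\|\le1$, and let $\omega_{i,n}$ be scalars of modulus $1$ for $n$
even. Let $\gamma_i$ be the scalar given by Lemma \ref{centre} for $S_i$ and $f$. Put $F|_E=f$,
$F(e_{i,1})=\gamma_i/t$ and
$$
F(e_{i,n})=\omega_{i,n}\ ,\quad F(e_{i,n+1})=t\,\omega_{i,n}\qquad(n\mbox{ even}).
$$
By (\ref{t}), $|\gamma_i|/t\le(1-r)/t\le t$, so that $|F(e_{i,n})|\le t$ for every odd $n$.
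Thus (a) holds, and (b) holds by the choice of $\gamma_i$. The left side of (c) is at most $2t$
for $n$ odd and equals $1-t^2$ for $n$ even. So $F$ is admissible, and (\ref{l1}) is an equality
when only even values of $n$ occur.

\item By (b), every $x\in\bigcup_iS_i$ is within distance $r$ of $Y$. By density and homogeneity,
$\dist(x,Y)\le r\|x\|_E$ for all $x\in E$. By (c), $\dist(e_{i,n},Y)\le r$ for $n$ even and
$\dist(e_{i,n},Z)\le r$ for $n$ odd. Since (\ref{l1}) is an equality on dense subspaces of $Y$
and of $Z$, the triangle inequality gives $\delta(Z,Y)\le r$ and $\delta(Y,Z)\le r$.
\end{enumerate}
This proves the three assertions.
\end{proof}

\section{Small sets: the Hilbert space case}

Decompositions of the sphere of a nonseparable Hilbert space into sets of diameter less than $2$
were studied by Erd\H os and Preiss \cite{EP} and by Preiss and R\"odl \cite{PR}. For real scalars
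the material of this section belongs to that line of work, and we claim no novelty for it. We give
complete proofs because we need explicit constants and, for complex scalars, more than a bound on
the diameter.

Let $x=\{x_1<\dots<x_N\}$ and $x'=\{x'_1<\dots<x'_N\}$ be subsets of a totally ordered set. A
{\it path of length $l$} for $(x,x')$ is a sequence of indices $i_1,\dots,i_l$ such that
$$
x_{i_j}=x'_{i_{j+1}}\quad\mbox{and}\quad i_j\ne i_{j+1}\ ,\qquad1\le j<l .
$$
The relation $x_i=x'_{i'}$ defines a strictly increasing partial map $i\mapsto i'$. Hence every path
is strictly monotone. The next lemma uses the method of first differences of Erd\H os and Hajnal \cite{EH}.

\begin{lemma}\label{colour}
For every $m\ge1$ there are a totally ordered set $\Gamma_m$ of cardinality $\beth_m(\kappa)$ and a
colouring $\chi_m$ of its finite subsets, with at most $\kappa$ colours, such that two sets of the
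same colour have the same cardinality and admit no path of length $m+1$.
\end{lemma}

\begin{proof}
Start with $\Gamma_0=\kappa$ and $\chi_0(x)=x$. For $m\ge1$, let $\Gamma_m=\{0,1\}^{\Gamma_{m-1}}$.
Fix an auxiliary well ordering of $\Gamma_{m-1}$. For distinct $u,v\in\Gamma_m$, let $\Delta(u,v)$
be the first coordinate, in this well ordering, at which they differ. Order $\Gamma_m$
lexicographically: $u<v$ if $u$ vanishes at $\Delta(u,v)$. Observe that
\begin{equation}\label{three}
u<v<w\quad\Longrightarrow\quad\Delta(u,v)\ne\Delta(v,w),
\end{equation}
because $v$ takes the value $1$ at the first of these coordinates and $0$ at the second.

Given $x=\{x_1<\dots<x_N\}\subseteq\Gamma_m$, enumerate the set
$$
D(x)=\{\Delta(x_i,x_j):i\ne j\}=\{d_1<\dots<d_M\}
$$
in the total order that $\Gamma_{m-1}$ received at the previous step, and define $p(i,j)$ by
$\Delta(x_i,x_j)=d_{p(i,j)}$. The colour $\chi_m(x)$ consists of $N$, $M$, the function $p$, the matrix
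$(x_i(d_q))_{i,q}$ and the colour $\chi_{m-1}(D(x))$. There are at most $\kappa$ colours.

Let $x$ and $x'$ have the same colour, and write $D(x')=\{d'_1<\dots<d'_M\}$. If $m=1$, then
$D(x)=D(x')$, and $x_j$ agrees with $x'_j$ on this set for each $j$. So $x_i=x'_j$ implies that $x_i$
and $x_j$ agree on $D(x)$, that is, $i=j$. Thus there is no path of length $2$.

If $m\ge2$, suppose that $i_1,\dots,i_{m+1}$ is a path for $(x,x')$, and put $q_j=p(i_j,i_{j+1})$ for
$1\le j\le m$. For $j<m$,
$$
d_{q_j}=\Delta(x_{i_j},x_{i_{j+1}})=\Delta(x'_{i_{j+1}},x'_{i_{j+2}})=d'_{q_{j+1}} .
$$
Also $q_j\ne q_{j+1}$, by (\ref{three}), because the path is monotone. So $q_1,\dots,q_m$ is a path of
length $m$ for $(D(x),D(x'))$. These two sets have the same colour under $\chi_{m-1}$, which contradicts
the inductive hypothesis.
\end{proof}

\begin{proposition}\label{hilbert}
Let $m\ge1$, $r=\cos\frac{\pi}{2m+2}$ and $\lambda\le\beth_m(\kappa)$. Then $\ell_2(\lambda)$ has a family
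of at most $\kappa$ $r$-small sets whose union is dense in its unit sphere.
\end{proposition}

\begin{proof}
Index an orthonormal basis $(e_u)$ by a subset $\Gamma$ of $\Gamma_m$. For each $N$, fix a countable dense
subset $T_N$ of the unit sphere of $\ell_2^N$. Given $\xi\in T_N$ and a colour which is taken by some subset
of $\Gamma$ with $N$ elements, let $S$ consist of the vectors
$$
v_x=\sum_{i=1}^N\xi_i\,e_{x_i}\ ,
$$
where $x\subseteq\Gamma$ runs over the sets of that colour. There are at most $\kappa$ such sets $S$, and
their union is dense in the sphere. Let us see that each one is $r$-small.

Put $c=\cos\frac{\pi}{m+1}=2r^2-1\ge0$. For $v_x,v_{x'}\in S$, the scalar product $\langle v_x,v_{x'}\rangle$
is the sum of the numbers $\xi_i\overline{\xi_j}$ over the pairs with $x_i=x'_j$. The pairs with $i=j$ contribute
$$
G(x,x')=\sum_{i\,:\,x_i=x'_i}|\xi_i|^2 .
$$
The indices with $x_i\ne x'_i$ split into disjoint maximal paths, of lengths between $1$ and $m$, and the
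other pairs consist of consecutive terms of these paths. By (\ref{path}),
\begin{equation}\label{gram}
|\langle v_x,v_{x'}\rangle-G(x,x')|\le c\,(1-G(x,x')) .
\end{equation}

Take $v_{x^1},\dots,v_{x^L}\in S$ and scalars with $\sum_j|a_j|=1$, and put $\sigma=|\sum_ja_j|$. For each
$i\le N$, divide $\{1,\dots,L\}$ into classes $B$ according to the value of $x_i^j$, and set
$$
a_B=\sum_{j\in B}a_j\ ,\qquad p_B=\sum_{j\in B}|a_j|\ ,\qquad
Q_i=\sum_B|a_B|^2+c\Big(1-\sum_Bp_B^2\Big).
$$
Expanding the square of the norm and using (\ref{gram}), we obtain
$$
\Big\|\sum_ja_jv_{x^j}\Big\|^2\le\sum_{i=1}^N|\xi_i|^2\,Q_i .
$$
We claim that $Q_i\le r^2+(1-r^2)\sigma^2$. This suffices, since
$$
\big(r+(1-r)\sigma\big)^2-r^2-(1-r^2)\sigma^2=2r(1-r)\sigma(1-\sigma)\ge0 .
$$

If $p_B\le1/2$ for all $B$, then $Q_i\le c+(1-c)\sum_Bp_B^2\le(1+c)/2=r^2$. Otherwise there is a class $B_0$
with $p_{B_0}=1-q$ and $q<1/2$. Then $|a_{B_0}|\le\min\{1-q,\,q+\sigma\}$ and $\sum_{B\ne B_0}p_B^2\le q^2$, so that
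$$
Q_i\le\min\{1-q,\,q+\sigma\}^2+q^2+2cq(1-q).
$$
Put $q_0=(1-\sigma)/2$. The right side increases with $q$ on $[0,q_0]$. On $[q_0,1/2]$ it equals
$r^2+(1-r^2)(1-2q)^2$, which decreases. Its value at $q_0$ is $r^2+(1-r^2)\sigma^2$, and the claim follows.
\end{proof}

\section{Pairs of dimensions: the classification}

\begin{theorem}\label{main}
Let $\kappa\le\lambda$ be infinite cardinals. The following conditions are equivalent:
\begin{enumerate}
\item $\lambda<\beth_\omega(\kappa)$.
\item Some Banach space contains isometric copies $Y$ of $\ell_1(\kappa)$ and $Z$ of
$\ell_2(\lambda)\oplus_1\ell_1(\kappa)$ with $\Theta(Y,Z)<1$.
\item Some Banach space has subspaces $Y$, $Z$ with $\dim Y=\kappa$, $\dim Z=\lambda$ and $\Theta(Y,Z)<1$.
\item Some Banach space has subspaces $Y$, $Z$ with $\dim Y=\kappa$, $\dim Z=\lambda$ and $\delta(Z,Y)<1$.
\end{enumerate}
Moreover, if $\beth_n(\kappa)<\lambda\le\beth_{n+1}(\kappa)$ and $n\ge2$, then
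\begin{equation}\label{bounds}
\cos\frac{\pi}{2n-1}\ \le\ \theta(\kappa,\lambda)\ \le\ \cos\frac{\pi}{2n+4}.
\end{equation}
The upper bound also holds for $n=1$.
\end{theorem}

\begin{proof}

\noindent{\bf 1 $\to$ 2:} Take $m\ge2$ with $\lambda\le\beth_m(\kappa)$, and put $r=\cos\frac{\pi}{2m+2}$. Then
$1>r\ge\sqrt3/2>2\sqrt2-2$. By Proposition \ref{hilbert} we can apply Proposition \ref{chain} to
$E=\ell_2(\lambda)$, and we get the required copies with $\Theta(Y,Z)\le r$.

\noindent{\bf 2 $\to$ 3 $\to$ 4:} The spaces in item 2 have dimensions $\kappa$ and $\lambda$, and
$\delta(Z,Y)\le\Theta(Y,Z)$.

\noindent{\bf 4 $\to$ 1:} This is Corollary \ref{orth}.

The lower bound in (\ref{bounds}) is Theorem \ref{lower}. The upper bound follows from the proof of
1 $\to$ 2, with $m=n+1$.
\end{proof}

Recall that an infinite cardinal $\lambda$ is a {\it strong limit} if $2^\mu<\lambda$ for every $\mu<\lambda$.

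\begin{corollary}
For an infinite cardinal $\lambda$, the following conditions are equivalent:
\begin{enumerate}
\item In every Banach space, $\dim Z=\lambda$ and $\Theta(Y,Z)<1$ imply that $\dim Y\ge\lambda$.
\item $\lambda$ is a strong limit.
\end{enumerate}
\end{corollary}

\begin{proof}

\noindent{\bf 1 $\to$ 2:} If 2 fails, there is an infinite $\kappa$ with $\kappa<\lambda\le2^\kappa$.
Then 1 fails by Theorem \ref{main}.

\noindent{\bf 2 $\to$ 1:} By Theorem \ref{finite}, $\kappa=\dim Y$ is infinite. If $\kappa<\lambda$, then
$\beth_n(\kappa)<\lambda$ for all $n$. So $\beth_\omega(\kappa)\le\lambda$, which contradicts Theorem \ref{main}.
\end{proof}

\begin{remark}\rm
The upper bound in (\ref{bounds}) cannot be improved with subspaces $Z$ which contain $\ell_2(\lambda)$
isometrically. Indeed, let $m=n+1$ and let $\xi\in\ell_2^m$ be the unit vector proportional to
$\big((-1)^i\sin\frac{i\pi}{m+1}\big)_{i=1}^m$. Given $r>\delta(Z,Y)$, colour each set
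$\{\alpha_1<\dots<\alpha_m\}\subseteq\lambda$ by a vector within distance $r$ of $\sum_i\xi_ie_{\alpha_i}$,
taken from a dense subset of $Y$ of cardinality $\kappa$. By Theorem \ref{ER}, there are
$\alpha_1<\dots<\alpha_{m+1}$ such that $\sum_i\xi_ie_{\alpha_i}$ and $\sum_i\xi_ie_{\alpha_{i+1}}$ are at
distance at most $2r$. Their scalar product is $-\cos\frac{\pi}{m+1}$, so $r\ge\cos\frac{\pi}{2n+4}$.
In particular, the examples which prove the upper bound have opening exactly $\cos\frac{\pi}{2n+4}$.
\end{remark}

\section{The case of small openings}

In this section we look for conditions which force $\dim Y=\dim Z$. If $Y$ is infinite dimensional, a subspace
$Z_1\subseteq Z$ with $\dim Z_1\le\dim Y$ suffices to approximate $Y$, and we would like to conclude that
$Z_1=Z$. Passing once from $Z$ to $Y$ and then to $Z_1$ gives this only for openings $r$ with $r+r(1+r)<1$,
that is, $r<\sqrt2-1$. We shall iterate the two approximations, averaging the previous results with the
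following weights.

\begin{lemma}\label{weights}
For every $\gamma>1/2$ there is a finitely supported probability sequence $\nu=(\nu_k)_{k\ge1}$ such that
$\|\nu-\nu*\nu\|_1\le\gamma$.
\end{lemma}

\begin{proof}
Let $H_k=\sum_{j=1}^k1/j$, with $H_0=0$. Fix $N$ and put $s_k=H_k/H_N$. Define
$\nu_k=s_k-s_{k-1}=1/(kH_N)$ for $1\le k\le N$, and $\nu_k=0$ for $k>N$. For $1\le k\le N$,
$$
(\nu*\nu)_k=\frac1{H_N^2}\sum_{j=1}^{k-1}\frac1{j(k-j)}=2\,\nu_k\,s_{k-1}.
$$
Since $\nu$ and $\nu*\nu$ have the same total mass, the norm of their difference is twice the mass of its
positive part:
$$
\|\nu-\nu*\nu\|_1=2\sum_{k=1}^N(s_k-s_{k-1})\,(1-2s_{k-1})_+ .
$$
This is a Riemann sum of mesh $1/H_N$ for $2\int_0^1(1-2s)_+\,ds=1/2$. So it suffices to take $N$ large.
\end{proof}

\begin{proposition}\label{nested}
Let $Z_1\subseteq Z$. Suppose that $\delta(Z,Y)<r_1<1$, $\delta(Y,Z_1)<r_2<1$ and
\begin{equation}\label{gain}
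r_1r_2<2(1-r_1)(1-r_2).
\end{equation}
Then $Z_1=Z$.
\end{proposition}

\begin{proof}
Choose $\gamma>1/2$ with $\gamma r_1r_2<(1-r_1)(1-r_2)$, and take $\nu$ as in Lemma \ref{weights}. For a
sequence $x=(x_n)_{n\ge0}$ in $X$, write
$$
(Mx)_n=\sum_{k=1}^n\nu_k\,x_{n-k}.
$$
Note that $(Mx)_n$ only involves $x_0,\dots,x_{n-1}$. Fix $w\in Z$. For $n=0,1,2,\dots$ we define, in this order,
$$
\begin{array}{l}
q_n=(My)_n\in Y,\\[3pt]
z_n\in Z_1\quad\mbox{with}\quad\|z_n-q_n\|\le r_2\|q_n\|,\\[3pt]
u_n=z_n+(Mu)_n\in Z_1,\\[3pt]
p_n=w-u_n\in Z,\\[3pt]
y_n\in Y\quad\mbox{with}\quad\|y_n-p_n\|\le r_1\|p_n\|.
\end{array}
$$
It is enough to prove that $p_n\to0$, because then $w=\lim u_n\in Z_1$.

Put $e=y-p$ and $f=z-q$. Let $W$ be the constant sequence with value $w$, and $b=(1-M)W$. Then
$b_n=(\sum_{k>n}\nu_k)\,w$, so that $C=\sum_n\|b_n\|$ is finite. By construction,
$$
(1-M)(W-p)=z=M(p+e)+f .
$$
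Solving for $p$ and substituting in $q=M(p+e)$, we get
$$
p=b-Me-f\ ,\qquad q=Mb+(M-M^2)e-Mf .
$$
Here $M-M^2$ is the convolution with $\nu-\nu*\nu$. Fix $L$ and put $P=\sum_{n\le L}\|p_n\|$ and
$Q=\sum_{n\le L}\|q_n\|$. The last two identities give
$$
P\le C+r_1P+r_2Q\ ,\qquad Q\le C+\gamma r_1P+r_2Q .
$$
We eliminate $Q$, as in the small gain theorem of feedback theory \cite{Za}, and obtain
$$
\big((1-r_1)(1-r_2)-\gamma r_1r_2\big)\,P\le C .
$$
This bound does not depend on $L$. Hence $\sum_n\|p_n\|<\infty$ and $p_n\to0$.
\end{proof}

\begin{theorem}\label{equal}
Suppose that
$$
\delta(Z,Y)\,\delta(Y,Z)<2\,\big(1-\delta(Z,Y)\big)\big(1-\delta(Y,Z)\big).
$$
Then $\dim Y=\dim Z$. In particular, this holds if $\Theta(Y,Z)<2-\sqrt2$.
\end{theorem}

\begin{proof}
The hypothesis is symmetric in $Y$ and $Z$, and it implies that $\Theta(Y,Z)<1$. So it suffices to prove that
$\dim Z\le\dim Y$. By Theorem \ref{finite} we may assume that $\kappa=\dim Y$ is infinite. Choose
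$$
\delta(Z,Y)<r_1<1\qquad\mbox{and}\qquad\delta(Y,Z)<\rho<r_2<1
$$
in such a way that (\ref{gain}) holds. Let $D$ be a dense subset of $Y$ of cardinality $\kappa$. For each $y\in D$
take $z_y\in Z$ with $\|y-z_y\|\le\rho\|y\|$, and let $Z_1$ be the closed span of these vectors. Then
$\dim Z_1\le\kappa$ and $\delta(Y,Z_1)\le\rho<r_2$. By Proposition \ref{nested}, $Z=Z_1$.

For the last assertion, note that, for $0\le r\le1$, the inequality $r^2<2(1-r)^2$ is equivalent to $r<2-\sqrt2$.
\end{proof}

\begin{remark}\rm
Let $r_*$ be the largest constant such that $\Theta(Y,Z)<r_*$ implies $\dim Y=\dim Z$ in every Banach space.
Theorem \ref{equal}, together with Propositions \ref{chain} and \ref{hilbert} for $m=1$, gives
$$
2-\sqrt2\ \le\ r_*\ \le\ \theta(\kappa,\lambda)\ \le\ 2\sqrt2-2\qquad\mbox{if }\ \kappa<\lambda\le2^\kappa .
$$
As we said, the bound $r_*\le2\sqrt2-2$ is not new. We believe that Ostrovskii \cite{O2} had also noticed that
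the constant $1/2$ of \cite{KKM} can be increased slightly, but we know of no earlier lower bound as large as
$2-\sqrt2$. The exact value of $r_*$ remains open.
\end{remark}

\end{document}
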